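\documentclass[11pt]{article}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Pa}{\mathbf{Pa}}
\newcommand{\An}{\mathbf{An}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
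\newcommand{\ind}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ber}{\mathrm{Bernoulli}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Identification and learning of interventional distributions\\ without strict positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which positivity assumptions allow an interventional distribution $P_{\bx}(\Y)$ to be inferred from observations of a causal Bayesian network with hidden variables. The characterization of Shpitser and Pearl (AAAI 2006) applies when every assignment to the observable variables has positive probability. Weaker sufficient conditions are known, including one under which Bhattacharyya, Gayen, Kandasamy, Raval and Vinodchandran (2021) obtained finite-sample bounds. Finding necessary conditions has remained open.

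We give a necessary and sufficient graphical criterion, decidable in polynomial time, for an arbitrary list of assumptions of the form ``every value of $Z$ is possible given any attainable value of $\B$'', where $\B$ is any set of variables preceding $Z$. Such lists include strict positivity, sequential positivity, treatment overlap, and positivity of any family of marginals. The same criterion governs learning. If it fails, no finite number of samples suffices. If it holds using a bounded number of the assumptions, then every causal model that approximately fits the observations approximately predicts $P_{\bx}(\Y)$, on every graph. This gives polynomial sample complexity for sparse networks with c-components of any size, and polynomial time when the c-components are bounded.

We also show that, if learning parity with noise is hard, the bound on c-components cannot be dropped from the running-time guarantee, even for one binary treatment and one binary outcome.
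\end{abstract}

\section{Introduction}

A conclusion about an intervention that is drawn from observational data rests on two assumptions. One is a {\em causal graph}. The other is {\em positivity}, or overlap: certain combinations of values must actually occur in the population. The role of the graph has been understood for twenty years. Much less is known about the role of positivity, although it controls how many samples are needed. In this work we determine which positivity assumptions make an interventional distribution identifiable. We then show that the same assumptions make it learnable in the sense of Kearns et al.~\cite{KMRRSS94}, where the learner outputs a {\em generator} or an {\em evaluator} for a distribution close to the target.

We work with Pearl's {\em causal Bayes nets}~\cite{Pearl09}. A known acyclic graph $G$ has observable variables $\V=\{V_1,\dots,V_n\}$, numbered in a topological order and taking values in a finite alphabet $\Sigma$. Bidirected edges stand for hidden common causes, and the connected components that they form are the {\em c-components}. We see samples from the observational distribution $P$. We want the distribution $P_{\bx}(\Y)$ of the variables $\Y$ when the variables $\X$ are set to $\bx$.

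Building on Tian and Pearl~\cite{TP02}, Shpitser and Pearl~\cite{SP06} and Huang and Valtorta~\cite{HV06} characterized when $P$ determines $P_{\bx}(\Y)$ for {\em strictly positive} $P$. Strict positivity excludes all deterministic relations. It is also of little use with finite data, since some assignment always has probability at most $|\Sigma|^{-n}$. Bhattacharyya et al.~\cite{BGKRV21} therefore replaced it by a local condition: a lower bound on the marginal of each c-component that meets $\X$, taken together with its parents. They gave an efficient learner when $\Y=\V\setminus\X$ and when $|\X|$, the in-degree and the c-components are bounded.

Their condition is one of many that an analyst might be willing to assume. This leaves two questions. {\em Exactly which positivity assumptions suffice? When they suffice for identification, do they suffice for learning?}

To state our answers, call a pair $(z,\B)$ with $\B\subseteq\{V_1,\dots,V_{z-1}\}$ a {\em positivity condition}. It asserts that
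\[
P(V_z=a\mid \B=\mathbf{b})>0\qquad\text{for all $a\in\Sigma$ and all $\mathbf{b}$ with $P(\mathbf{b})>0$.}
\]
A list $\cL$ of such conditions can express overlap of a treatment given its parents or given any set of earlier covariates. It can express the sequential positivity of Robins~\cite{Robins86} for any chosen variables. By the chain rule it can also express positivity of any family of marginals, which includes strict positivity and the condition of~\cite{BGKRV21}.

\begin{theorem}[Informal]\label{thm:inf1}
$P_{\bx}(\Y)$ is identifiable among the causal Bayes nets on $G$ that satisfy $\cL$ if and only if $G$ contains no {\em $\cL$-hedge} (Definition~\ref{def:hedge}). This can be decided in time polynomial in the sizes of $G$ and $\cL$.
\end{theorem}

When $\cL$ expresses strict positivity, this is the Shpitser--Pearl theorem. Our algorithm repeatedly uses a condition in $\cL$ to {\em cut} a variable from its causes, once for each of several subproblems. Let $r$ be the largest number of cuts in a subproblem. It is at most $|\cL|$ and can be much smaller.

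\begin{theorem}[Informal]\label{thm:inf2}
Suppose the conditional probabilities in $\cL$ are at least $\alpha$.
\begin{enumerate}
\item Suppose there is no $\cL$-hedge, and $r$ and $|\Sigma|$ are bounded. Then every causal Bayes net on $G$ whose observational distribution is $\poly(\alpha\eps/n)$-close to $P$ predicts $P_{\bx}(\Y)$ to within $\eps$ in total variation distance. No restriction is placed on $G$, $\X$ or $\Y$.
\item Consequently, a generator for $P_{\bx}(\Y)$ can be learned from $\poly(n,1/\alpha,1/\eps)$ samples when all variables, hidden ones included, have bounded alphabets and boundedly many parents. When the in-degree and the c-components are bounded, it can be learned in polynomial time.
\item If there is an $\cL$-hedge, then for some $\Sigma$ and $\alpha>0$ no finite number of samples suffices, even if $P$ is also promised to be strictly positive.
\end{enumerate}
\end{theorem}

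For sequential positivity the first part has a simple form: an observational error $\delta$ causes an interventional error of at most $2n(3/\alpha)^r\delta$. Neither the alphabet nor the size of the c-components appears in this bound.

The main difficulty is that positivity is assumed only for $P$. After a variable is cut, the conditioning set of another condition may take values that never occur under $P$, and there the condition says nothing. We therefore track only the {\em frontier}, the part of the past on which the future depends. A Cauchy--Schwarz argument shows that events on the frontier that are likely after the cuts cannot be too rare under $P$. For the converse, we build parity models whose deterministic relations are supported exactly on certain boundaries in the graph, where $\cL$ does not forbid them.

The remaining restrictions cannot simply be dropped.

\begin{theorem}[Informal]\label{thm:inf3}
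The following hold for one binary treatment and one binary outcome.
\begin{enumerate}
\item $\alpha^{-\Omega(r)}$ samples can be necessary.
\item With unbounded c-components, estimation in polynomial time is as hard as learning parity with noise, although $r=1$ and polynomially many samples suffice.
\item If the assumptions may single out individual values of the variables, deciding identifiability is NP-hard.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not treat lists that cannot be written with every conditioning set preceding its variable in one common topological order. We have also not optimized the polynomials. For general lists their degree is doubly exponential in $r$, and in the special case treated in~\cite{BGKRV21} the dependence on $n$ given there is better than ours.
\end{remark}

\subsection{Related Work}

Kivva et al.~\cite{KMEK22} showed that identification algorithms can be unsound when positivity is ignored. Hwang et al.~\cite{HCKL24} derived sufficient positivity conditions by tracking what do-calculus and the c-component factorization require. Chen and Darwiche~\cite{CD24a,CD24b} formulated identifiability relative to a set of constraints, including positivity constraints, and gave sound methods for it. These works and~\cite{BGKRV21} are the closest to ours. Chen and Mooij~\cite{CM26} record the search for necessary positivity conditions as an open problem.

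Finite-sample bounds for interventional distributions were given in~\cite{BGKMV20} for atomic interventions and in~\cite{BGKRV21} for bounded ones. The latter paper also shows that learning an {\em evaluator} for an arbitrary $\Y$ is SZK-hard, which is why we output a generator in general. Schulman and Srivastava~\cite{SS16} and Gordon et al.~\cite{GKSS21} studied the condition number of identification under entrywise relative errors in $P$. Our bounds are in total variation distance, which can be made small with few samples. Fitting a causal model to the observations and then intervening in it is the approach of Xia et al.~\cite{XLBB21}; Theorem~\ref{thm:stable} gives it a quantitative guarantee.

We use several known ideas. The factorization is that of Tian and Pearl~\cite{TP02}, and a cut is a special case of the fixing operation of Richardson et al.~\cite{RERS23}. Lemma~\ref{lem:dom} is an inequality of the kind studied by Kang and Tian~\cite{KT06}. Our counterexamples extend the parity construction of~\cite{SP06}. The bound on hidden alphabets is the argument of Rosset, Gisin and Wolfe~\cite{RGW18}. Theorem~\ref{thm:lpn} combines the high-dimensional confounding of Robins and Ritov~\cite{RR97} with the use of noisy parities in~\cite{KMRRSS94,MR05}.

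\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.} Sets of variables are written in bold, and assignments in lower case. We identify $V_i$ with $i$ and write $\sigma=|\Sigma|\ge2$. For $\Sb\subseteq\V$, we write $\Sb_{\le t}$ for $\{i\in\Sb:i\le t\}$, and similarly $\Sb_{<t}$ and $\Sb_{>t}$. A distribution and its marginals are denoted by the same letter. Total variation distance is denoted by $\tv$.

\begin{fact}\label{fact:tv}
Let $\rho,\wh\rho$ be distributions, let $\kappa,\wh\kappa$ be Markov kernels, and let $\rho\kappa$ and $\wh\rho\wh\kappa$ be the resulting joint distributions. Put $\Delta(a)=\tv(\kappa(\cdot\mid a),\wh\kappa(\cdot\mid a))$. Then
\[
\tv(\rho\kappa,\wh\rho\wh\kappa)\le\tv(\rho,\wh\rho)+\E_\rho\Delta
\qquad\text{and}\qquad
\E_\rho\Delta\le2\,\tv(\rho\kappa,\wh\rho\wh\kappa).
\]
\end{fact}
Both follow from the triangle inequality, since $\E_\rho\Delta=\tv(\rho\kappa,\rho\wh\kappa)$ and $\tv(\rho\wh\kappa,\wh\rho\wh\kappa)=\tv(\rho,\wh\rho)\le\tv(\rho\kappa,\wh\rho\wh\kappa)$.

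\paragraph{Causality.} The graph $G$ has directed edges $i\to j$, always with $i<j$, and bidirected edges $i\leftrightarrow j$. The set $\Pa^+(\Sb)$ consists of $\Sb$ and its observable parents, and $\Pa^-(\Sb)=\Pa^+(\Sb)\setminus\Sb$. For $\D\subseteq\Sb$, the set $\An_{\Sb}(\D)$ consists of the vertices that have a directed path to $\D$ inside $\Sb$, including $\D$ itself. The {\em c-components} of $\Sb$ are the connected components of the bidirected edges inside $\Sb$.

\begin{definition}[Causal Bayes net]
A causal Bayes net $\cP$ on $G$ has an independent hidden variable with finite range for each bidirected edge. Each $i\in\V$ has a table $\pi_i(v_i\mid\bv,\bu)$, a distribution on $\Sigma$ that depends only on the parents of $i$ and the hidden variables at $i$. For $\Sb\subseteq\V$ let
\[
Q[\Sb](\bv)=\E_{\bu}\prod_{i\in\Sb}\pi_i(v_i\mid\bv,\bu).
\]
The observational distribution is $P=Q[\V]$. The interventional distribution is $P_{\bx}(\bv)=\ind[\bv_{\X}=\bx]\cdot Q[\V\setminus\X](\bv)$.
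\end{definition}

The following properties are immediate from the definition.

\begin{fact}[\cite{TP02}]\label{fact:Q}
\begin{enumerate}
\item[(a)] $Q[\Sb]$ depends only on the variables in $\Pa^+(\Sb)$.
\item[(b)] If no bidirected edge joins the disjoint sets $\Sb$ and $\Sb'$, then $Q[\Sb\cup\Sb']=Q[\Sb]\,Q[\Sb']$.
\item[(c)] If $i\in\Sb$ has no child in $\Sb$, then $\sum_{v_i}Q[\Sb]=Q[\Sb\setminus\{i\}]$.
\end{enumerate}
\end{fact}

For $i\in\F\subseteq\V$ put $q_i^{\F}=Q[\F_{\le i}]/Q[\F_{<i}]$, and put $q_i^{\F}=1/\sigma$ where the denominator is zero. By Fact~\ref{fact:Q}, this is a conditional distribution of $v_i$ given $\Pa^+(\F)_{<i}$. Induction on $t$ gives
\begin{equation}\label{eq:tele}
\prod_{i\in\F_{\le t}}q_i^{\F}=Q[\F_{\le t}]
\end{equation}
at every point, because $Q[\F_{\le i}]$ vanishes wherever $Q[\F_{<i}]$ does. For $\N\subseteq\V$ define
\begin{equation}\label{eq:mu}
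\mu_{\N}=\sigma^{-|\Pa^-(\N)|}\,Q[\N]=\prod_{i\in\Pa^+(\N)}q_i .
\end{equation}
Here $q_i=q_i^{\F}$ if $i$ lies in the c-component $\F$ of $\N$, and $q_i=1/\sigma$ if $i\in\Pa^-(\N)$. Thus $\mu_{\N}$ is a probability distribution on $\Pa^+(\N)$. It describes the experiment that sets $\Pa^-(\N)$ uniformly at random.

\begin{lemma}\label{lem:dom}
The marginal of $P$ on $\Pa^+(\N)$ is pointwise at most $\sigma^{|\Pa^-(\N)|}\mu_{\N}$. If $\N\cap\X=\emptyset$, the same holds for $P_{\bx}$.
\end{lemma}
\begin{proof}
Condition on $\bu$ and expand the probability of an assignment to $\Pa^+(\N)$ by the chain rule, in increasing order. The factor for $i\in\N$ is $\pi_i(v_i\mid\bv,\bu)$, since all parents of $i$ are conditioned on. Every other factor is at most $1$. Averaging over $\bu$ gives the bound $Q[\N]$.
\end{proof}

\begin{definition}[Positivity]
Let $\cL$ be a list of pairs $(z,\B)$ with $\B\subseteq\V_{<z}$, and let $0<\alpha\le1/\sigma$. A causal Bayes net is {\em $\alpha$-positive} for $\cL$ if $P(v_z,\bv_{\B})\ge\alpha P(\bv_{\B})$ for all $(z,\B)\in\cL$ and all $\bv$. It {\em satisfies} $\cL$ if it is $\alpha$-positive for some $\alpha>0$. The list is {\em sequential} if $\B=\V_{<z}$ in each of its pairs.
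\end{definition}

\begin{definition}[Identifiability]
Let $\X,\Y\subseteq\V$ be disjoint. The effect of $\X$ on $\Y$ is {\em identifiable under $\cL$} if, for every finite alphabet, any two causal Bayes nets on $G$ that satisfy $\cL$ and have the same $P$ also have the same $P_{\bx}(\Y)$ for every $\bx$.
\end{definition}

\subsection{Identification Revisited}\label{sec:id}

Let $\Y^*=\An_{\V\setminus\X}(\Y)$. By Fact~\ref{fact:Q} and~\eqref{eq:tele},
\begin{equation}\label{eq:target}
P_{\bx}(\bv_{\Y^*})=Q[\Y^*]=\prod_{\D}\prod_{i\in\D}q_i^{\D},
\end{equation}
where $\D$ ranges over the c-components of $\Y^*$ and $\X$ is set to $\bx$. As in~\cite{SP06}, we treat each $\D$ separately.

Fix $\D$. A set $\N\supseteq\D$ is {\em rooted} if $\An_{\N}(\D)=\N$. A {\em block} of a rooted set $\N$ is a non-empty union $\R$ of c-components of $\N$ that is disjoint from $\D$. Its {\em boundary} is
\[
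\partial\R=\Pa^+(\R)\cap\Pa^+(\N\setminus\R).
\]
These are the variables shared by the two factors of $Q[\N]=Q[\R]\,Q[\N\setminus\R]$. The last vertex of $\R$ has a child in $\N$, which must lie outside $\R$. Hence
\begin{equation}\label{eq:max}
\max\partial\R=\max\R .
\end{equation}
A set $\Sb$ is {\em covered} if $z\in\Sb\subseteq\B\cup\{z\}$ for some $(z,\B)\in\cL$. In that case $z=\max\Sb$.

\begin{definition}[$\cL$-hedge]\label{def:hedge}
An {\em $\cL$-hedge} consists of a c-component $\D$ of $\Y^*$ and a rooted set $\N\supseteq\D$ such that $\N\cap\X\ne\emptyset$ and no block of $\N$ has a covered boundary.
\end{definition}

Under strict positivity every non-empty set is covered. An $\cL$-hedge then has no blocks, so $\N$ is a single c-component, and we recover the hedges of~\cite{SP06}.

\begin{algorithm}[ht]
\caption{PosID($G,\cL,\X,\Y$)}\label{algo:id}
\ForEach{c-component $\D$ of $\Y^*$}{
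  $\N\leftarrow\An_{\V}(\D)$\;
  \While{$\N\cap\X\ne\emptyset$}{
    \If{no block of $\N$ has a covered boundary}{\Return FAIL\;}
    choose a block $\R$ with a covered boundary, and let $z=\max\R$\;
    $\N\leftarrow\An_{\N\setminus\{z\}}(\D)$\tcp*{cut $z$}
  }
}
\Return IDENTIFIABLE\;
\end{algorithm}

Algorithm~\ref{algo:id} searches for an $\cL$-hedge. There may be exponentially many blocks, but one candidate per condition is enough. Given $(z,\B)\in\cL$ with $z\in\N$, join two c-components $\F,\F'$ of $\N$ if $\Pa^+(\F)\cap\Pa^+(\F')\not\subseteq\B\cup\{z\}$. Let $\R_0$ be the union of the c-components connected in this way to the one containing $z$. Then $\partial\R_0\subseteq\B\cup\{z\}$. If $(z,\B)$ covers the boundary of some block $\R$, then $z=\max\R$ and $\R_0\subseteq\R$. So $\R_0$ is also a block with last vertex $z$, and its boundary is covered. The algorithm therefore runs in polynomial time.

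\begin{theorem}\label{thm:main}
The following are equivalent: (i) the effect of $\X$ on $\Y$ is identifiable under $\cL$; (ii) there is no $\cL$-hedge; (iii) every run of Algorithm~\ref{algo:id} returns IDENTIFIABLE; (iv) some run does.
\end{theorem}
\begin{proof}
A failing run stops at an $\cL$-hedge, so (ii) implies (iii), which implies (iv). Theorem~\ref{thm:stable} with $\delta=0$ shows that (iv) implies (i). Theorem~\ref{thm:hedge} with $\theta=0$ shows that (i) implies (ii).
\end{proof}

\section{Learning Identifiable Interventional Distributions}\label{sec:learn}

Throughout Sections~\ref{sec:stable} and~\ref{sec:gen} we make the following assumption.

\begin{assumption}\label{ass:run}
Some run of Algorithm~\ref{algo:id} returns IDENTIFIABLE and makes at most $r$ cuts for each $\D$. The causal Bayes net $\cP$ is $\alpha$-positive for $\cL$.
\end{assumption}

\subsection{Stability}\label{sec:stable}

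Let $K_j=2^{2^j-1}$, so that $K_0=1$ and $K_{j+1}=2K_j^2$. The main theorem of this section compares $\cP$ with an arbitrary second model, which need not satisfy any positivity condition.

\begin{theorem}\label{thm:stable}
Let $\wh\cP$ be any causal Bayes net on $G$ with alphabet $\Sigma$, and let $\delta=\tv(P,\wh P)$. For every $\bx$, the distance $\tv(P_{\bx}(\Y),\wh P_{\bx}(\Y))$ is at most
\begin{enumerate}
\item[(a)] $18\,n\,\sigma^{3r}\alpha^{-1}\,\delta^{1/K_r}$ in general;
\item[(b)] $2n\,(3/\alpha)^r\,\delta$ if $\cL$ is sequential;
\item[(c)] $2n\,(3/\alpha)^r\sigma^{r^2/2}\,\delta$ if $P(v_z,\bv_{\B})\ge\alpha$ for all $(z,\B)\in\cL$ and all $\bv$.
\end{enumerate}
\end{theorem}

Fix $\D$, and let $\N_0\supset\N_1\supset\cdots$ be the sets that the run visits for it. Write $\mu_j=\mu_{\N_j}$. A hat marks the same object in $\wh\cP$, and $\delta_j=\tv(\mu_j,\wh\mu_j)$. Since $\N_0$ contains all its parents, $\mu_0$ is a marginal of $P$, and $\delta_0\le\delta$. Each cut adds at most the cut vertex to $\Pa^-(\N)$. So $|\Pa^-(\N_j)|\le j$, and Lemma~\ref{lem:dom} gives
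\begin{equation}\label{eq:dom}
\mu_j\ge\sigma^{-j}P\qquad\text{on }\Pa^+(\N_j).
\end{equation}

We need an inequality in the opposite direction. It can fail on $\Pa^+(\N_j)$, so we prove it on smaller sets. For $0\le t\le n$, the {\em frontier} of $\N$ at time $t$ is
\[
\Phi_t(\N)=\bigcup\big\{\Pa^+(\F)_{\le t}\;:\;\F\text{ is a c-component of }\N\text{ with }\max\F>t\big\}.
\]
Directly from the definition,
\begin{equation}\label{eq:front}
\Phi_t(\N')\subseteq\Phi_t(\N)\ \text{ if }\N'\subseteq\N,
\qquad\qquad
\Phi_t(\N)_{\le s}\subseteq\Phi_s(\N)\ \text{ if }s\le t .
\end{equation}

We first analyze one cut, from $\N=\N_j$ to $\N'=\N_{j+1}$, made with the block $\R$ and the condition $(z,\B)$. Put
\[
\T=\Pa^+(\N),\qquad \W=\partial\R\setminus\{z\}\subseteq\B,\qquad \Psi=\Phi_z(\N)\setminus\{z\}.
\]
Write $\mu=\mu_j$. Let $\nu$ be the distribution on $\T$ obtained from the product in~\eqref{eq:mu} by replacing $q_z$ with $1/\sigma$.

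\begin{claim}\label{claim:cut}
\begin{enumerate}
\item[(a)] The marginal of $\nu$ on $\Pa^+(\N')$ is $\mu_{j+1}$.
\item[(b)] The distributions $\mu$ and $\nu$ agree on $\T_{<z}$. Both generate $\T_{>z}$ from $\T_{\le z}$ by the kernel $\kappa=\prod_{i\in\T_{>z}}q_i$, which depends on $\T_{\le z}$ only through $\Psi\cup\{z\}$.
\item[(c)] Under $\mu$, the variable $V_z$ is independent of $\Psi$ given $\W$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) The vertex $z$ is the last one in its c-component of $\N$. By~\eqref{eq:tele} and Fact~\ref{fact:Q}(b), $\nu$ is a constant multiple of $Q[\N\setminus\{z\}]$. No vertex of $\N\setminus(\N'\cup\{z\})$ is a parent of $\N'$. Summing these vertices out in decreasing order leaves a constant multiple of $Q[\N']$, by Fact~\ref{fact:Q}(c). The remaining variables outside $\Pa^+(\N')$ do not appear in it.

(b) If $i\in\N$ and $i>z$, then the c-component $\F$ of $i$ has $\max\F>z$, and $q_i$ depends only on $\Pa^+(\F)$. If $i\notin\N$, then $q_i$ is constant.

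(c) Since $z=\max\R$, the marginal of $\mu$ on $\T_{\le z}$ is proportional to
\[
\prod_{i\in\R}q_i\;\cdot\prod_{i\in(\N\setminus\R)_{<z}}q_i .
\]
The first product depends only on $\Pa^+(\R)$ and the second only on $\Pa^+(\N\setminus\R)_{<z}$. These two sets have union $\T_{\le z}$ and intersection $\W$, so they are independent given $\W$. The first contains $z$. The second contains $\Psi$, because a c-component with a vertex after $z$ lies outside $\R$.
\end{proof}

The claim does not use positivity, so it also holds in $\wh\cP$. Positivity enters in the next claim. Let $\beta=\alpha\sigma^{-2r}$.

\begin{claim}\label{claim:cs}
For every $a\in\Sigma$ and every function $g:\Sigma^{\Psi}\to[0,1]$,
\[
\beta\,\E_\mu\big[g\cdot\ind[V_z=a]\big]\ge(\beta\,\E_Pg)^2 .
\]
\end{claim}
\begin{proof}
For an assignment $\bw$ to $\W$, let $\gamma_{\bw}=\E_P[g\cdot\ind[\W=\bw]]$, so that $\gamma_{\bw}\le P(\bw)$. Since $\W\subseteq\B$, summing the positivity condition over $\B\setminus\W$ gives $P(\bw,a)\ge\alpha P(\bw)$. By~\eqref{eq:dom},
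\[
\E_\mu\big[g\cdot\ind[\W=\bw]\big]\ge\sigma^{-j}\gamma_{\bw}
\qquad\text{and}\qquad
\mu(\bw,a)\ge\sigma^{-j}\alpha\,\gamma_{\bw}.
\]
In particular $\gamma_{\bw}=0$ whenever $\mu(\bw)=0$. Sum over the $\bw$ with $\mu(\bw)>0$, and use Claim~\ref{claim:cut}(c) and then Cauchy--Schwarz:
\[
\E_\mu\big[g\cdot\ind[V_z=a]\big]
=\sum_{\bw}\E_\mu\big[g\cdot\ind[\W=\bw]\big]\frac{\mu(\bw,a)}{\mu(\bw)}
\ge\beta\sum_{\bw}\frac{\gamma_{\bw}^2}{\mu(\bw)}
\ge\beta\Big(\sum_{\bw}\gamma_{\bw}\Big)^2 .
\]
The last sum is $\E_Pg$.
\end{proof}

\begin{lemma}\label{lem:front}
For every visited set $\N_j$, every $t$, and every $[0,1]$-valued function $f$ of $\Phi_t(\N_j)$,
\begin{equation}\label{eq:inv}
\beta\,\E_Pf\ge(\beta\,\E_{\mu_j}f)^{K_j}.
\end{equation}
For the cut from $\N_j$ to $\N_{j+1}$ and every $[0,1]$-valued function $f$ of $\Psi\cup\{z\}\cup\T_{>z}$,
\begin{equation}\label{eq:step}
\beta\,\E_\mu f\ge(\beta\,\E_\nu f)^{2K_j}.
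\end{equation}
\end{lemma}
\begin{proof}
For $j=0$, \eqref{eq:inv} is an equality. Assume~\eqref{eq:inv} for $j$. We prove~\eqref{eq:step} for $j$ and then~\eqref{eq:inv} for $j+1$.

By Claim~\ref{claim:cut}(b), we may average $f$ over $\kappa$ and assume that it depends only on $\Psi\cup\{z\}$. Then $\E_\nu f=\frac1\sigma\sum_a\E_\mu f(\cdot,a)$. Choose $a$ such that $g=f(\cdot,a)$ satisfies $\E_\mu g\ge\E_\nu f$. By~\eqref{eq:front}, $\Psi\subseteq\Phi_{z-1}(\N_j)$, so~\eqref{eq:inv} applies to $g$. Together with Claim~\ref{claim:cs}, this gives
\[
\beta\,\E_\mu f\ \ge\ \beta\,\E_\mu\big[g\cdot\ind[V_z=a]\big]\ \ge\ (\beta\,\E_Pg)^2\ \ge\ (\beta\,\E_\mu g)^{2K_j}\ \ge\ (\beta\,\E_\nu f)^{2K_j}.
\]

Now let $f$ be a function of $\Phi_t(\N_{j+1})$, which is a subset of $\Phi_t(\N_j)$. By Claim~\ref{claim:cut}(a), $\E_{\mu_{j+1}}f=\E_\nu f$. If $t<z$, then $\E_\nu f=\E_\mu f$, and~\eqref{eq:inv} for $j+1$ follows because $K_{j+1}\ge K_j$ and $\beta\,\E_\mu f\le1$. If $t\ge z$, then $\Phi_t(\N_j)\subseteq\Psi\cup\{z\}\cup\T_{>z}$ by~\eqref{eq:front}. Hence
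\[
\beta\,\E_Pf\ge(\beta\,\E_\mu f)^{K_j}\ge(\beta\,\E_\nu f)^{2K_j^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We first reduce to a bound on the last $\delta_j$. For $i\in\D$ let $\Delta_i=\tv(q_i^{\D},\wh q_i^{\D})$, a function of $\Pa^+(\D)_{<i}$. Applying Fact~\ref{fact:tv} repeatedly to~\eqref{eq:target} gives
\[
\tv(P_{\bx}(\Y),\wh P_{\bx}(\Y))\le\sum_{\D}\sum_{i\in\D}\E_{P_{\bx}}\Delta_i .
\]
Let $\N_J$, with $J\le r$, be the last set visited for $\D$. It is rooted and avoids $\X$, so $\D\subseteq\N_J\subseteq\Y^*$. Thus $\D$ is a c-component of $\N_J$, and $q_i^{\D}$ is the factor for $i$ in $\mu_J$. By Lemma~\ref{lem:dom} and Fact~\ref{fact:tv},
\[
\E_{P_{\bx}}\Delta_i\le\sigma^J\,\E_{\mu_J}\Delta_i\le2\sigma^J\delta_J .
\]
Therefore
\begin{equation}\label{eq:assemble}
\tv(P_{\bx}(\Y),\wh P_{\bx}(\Y))\le2n\max_{\D}\sigma^J\delta_J .
\end{equation}

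Next consider one cut. Let $\Delta=\tv(\kappa,\wh\kappa)$, a $[0,1]$-valued function of $\Psi\cup\{z\}$. The marginals of $\nu$ and $\wh\nu$ on $\T_{\le z}$ are at distance at most $\delta_j$. So Claim~\ref{claim:cut} and Fact~\ref{fact:tv} give
\begin{equation}\label{eq:rec}
\delta_{j+1}\le\delta_j+\E_\nu\Delta
\qquad\text{and}\qquad
\E_\mu\Delta\le2\delta_j .
\end{equation}

(a) By~\eqref{eq:step} and~\eqref{eq:rec},
\[
\beta\delta_{j+1}\le\beta\delta_j+(2\beta\delta_j)^{1/(2K_j)}\le3(\beta\delta_j)^{1/(2K_j)} .
\]
Put $e_j=\beta\delta_j/9$. Since $2K_j\ge2$, we get $e_{j+1}\le e_j^{1/(2K_j)}$. As $e_0\le\delta$, induction gives $e_j\le\delta^{1/K_j}$. Hence $\delta_J\le(9/\beta)\,\delta^{1/K_r}$, and~\eqref{eq:assemble} gives the bound.

(b) We claim that for every $j$ and every condition $(i,\V_{<i})\in\cL$ with $i\in\N_j$, each value of $V_i$ has probability at least $\alpha$ under $\mu_j$, given any attainable assignment to $\Pa^+(\N_j)_{<i}$. Conditioning on fewer variables only averages such probabilities, so the claim holds for $j=0$. If it holds for $j$, then applying it to $z$ gives $\nu\le\mu/(\alpha\sigma)$ pointwise. Every prefix attainable under $\nu$ is then attainable under $\mu$, and for $i\ne z$ the next conditional is $q_i$ under both. Passing to the marginal $\mu_{j+1}$ proves the claim for $j+1$.

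Now~\eqref{eq:rec} gives $\delta_{j+1}\le(1+2/(\alpha\sigma))\delta_j\le3\delta_j/(\alpha\sigma)$. So $\sigma^J\delta_J\le(3/\alpha)^r\delta$.

(c) By~\eqref{eq:dom}, $\mu(a\mid\bw)\ge\mu(\bw,a)\ge\alpha\sigma^{-j}$ for all $\bw$ and $a$. By Claim~\ref{claim:cut}(c),
\[
\E_\mu\Delta\ge\alpha\sigma^{-j}\sum_a\E_\mu\Delta(\cdot,a)=\alpha\sigma^{1-j}\,\E_\nu\Delta .
\]
So $\delta_{j+1}\le3\sigma^{j-1}\delta_j/\alpha$, and $\sigma^J\delta_J\le(3/\alpha)^J\sigma^{J(J-1)/2}\delta$.
\end{proof}

\subsection{Generator and Evaluator}\label{sec:gen}

By Theorem~\ref{thm:stable}, it is enough to find any causal Bayes net on $G$ that fits $P$. Given $\eps\in(0,1)$, let $\eta$ be the value of $\delta$ at which the applicable bound equals $\eps$. Thus $\eta=(\alpha\eps/(18n\sigma^{3r}))^{K_r}$ in general, and $\eta=(\alpha/3)^r\eps/(2n)$ for sequential lists.

\begin{theorem}\label{thm:learn}
In each of the following cases, an algorithm given $G$, $\eta$ and samples from $P$ outputs a causal Bayes net $\wh\cP$ such that, with probability at least $9/10$, $\tv(P_{\bx}(\Y),\wh P_{\bx}(\Y))\le\eps$ for every $\bx$.
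\begin{enumerate}
\item[(a)] Each variable has at most $d$ parents, counting hidden ones, and each hidden variable has at most $\sigma$ values. The algorithm uses $O(n\sigma^{d+1}\eta^{-2}\log(nd\sigma/\eta))$ samples.
\item[(b)] Each variable has at most $d$ observable parents, and each c-component of $\V$ has size at most $k$. The algorithm uses $O(n^2\eta^{-2}(\sigma^{k(d+1)}+\log n))$ samples, and $\poly(n/\eta)$ time for fixed $d,k,\sigma$.
\end{enumerate}
\end{theorem}

Sampling $\wh\cP$ in topological order with $\X$ fixed gives a generator for $\wh P_{\bx}(\Y)$. In case (b), formula~\eqref{eq:target} also gives an evaluator whenever $\Y=\Y^*$, and in particular when $\Y=\V\setminus\X$. The learner depends on $\cL$, $\X$ and $\Y$ only through $\eta$, so one fitted model serves all effects that satisfy Assumption~\ref{ass:run}.

\begin{proof}
A distribution on $s$ values is within distance $s/L$ of one whose probabilities are multiples of $1/L$. By Fact~\ref{fact:tv}, rounding every row of every table and the law of every hidden variable changes $P$ by at most the sum of these errors, with one term per variable.

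(a) Take $L=\lceil6n(d+1)\sigma/\eta\rceil$. There are $M\le(L+1)^{2n\sigma^{d+1}}$ rounded models, and one of them is within $\eta/6$ of $P$. We use the minimum distance estimate~\cite{Yatracos85,DL01}. Given $M$ candidate distributions and $O(\eta^{-2}\log(2M))$ samples, it returns, with probability $9/10$, a candidate whose distance from $P$ is at most three times the best distance plus $\eta/2$. Thus $\tv(P,\wh P)\le\eta$, and Theorem~\ref{thm:stable} applies.

(b) Let $s=\sigma^{k(d+1)}$ and $\zeta=\eta/(6n)$. For a c-component $\CC$ of $\V$, the table $Q[\CC]$ has at most $s$ entries. Given a hidden variable of $\CC$, this table is a convex combination of the tables obtained by fixing that variable. By Carath\'eodory's theorem, we can reweight the hidden variables one at a time so that each takes at most $s+1$ values, without changing any $Q[\CC]$. This leaves $P$ unchanged. Rounding with $L=\lceil nk(s+1)/\zeta\rceil$ then gives a model $\cP^*$ with $\tv(P,P^*)\le\zeta$.

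A {\em candidate} for $\CC$ is a choice of rounded tables for its vertices and rounded laws on $s+1$ values for its hidden variables. For fixed $d,k,\sigma$ there are $L^{O(1)}$ candidates. Each one determines conditionals $\tilde q_i^{\CC}$. Define
\[
\mathrm{err}_i=\E_P\,\tv(q_i^{\CC},\tilde q_i^{\CC})=\frac12\sum_{\bw,a}\big|P(\bw,a)-P(\bw)\,\tilde q_i^{\CC}(a\mid\bw)\big|,
\]
where $\bw$ ranges over assignments to $\Pa^+(\CC)_{<i}$ and $a$ over values of $V_i$. By Fact~\ref{fact:tv}, the candidate taken from $\cP^*$ has $\mathrm{err}_i\le2\zeta$ for all $i\in\CC$.

With $O((s+\log n)/\zeta^2)$ samples, the empirical marginals on all the sets $\Pa^+(\CC)$ are within distance $\zeta$ of the true ones, with probability $9/10$. This follows from Hoeffding's inequality and a union bound over at most $n2^s$ events. The empirical value of each $\mathrm{err}_i$ is then within $2\zeta$ of its true value, for every candidate. For each $\CC$, choose the candidate that minimizes the largest empirical $\mathrm{err}_i$. It has $\mathrm{err}_i\le6\zeta$ for all $i\in\CC$. The chosen candidates together form a causal Bayes net $\wh\cP$ on $G$, and Fact~\ref{fact:tv} gives $\tv(P,\wh P)\le6n\zeta=\eta$.
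\end{proof}

\subsection{Examples}

\paragraph{Example 1:} Take the front-door graph with two mediators, $X\to M_1\to M_2\to Y$ and $X\leftrightarrow Y$.
\begin{enumerate}
\item For $\D=\{M_1\}$, the only block is $\{X\}$, with boundary $\{X\}$. Cutting $X$ also settles $\D=\{M_2\}$.
\item For $\D=\{Y\}$, the blocks are $\{M_1\}$, $\{M_2\}$ and $\{M_1,M_2\}$. Their boundaries are $\{X,M_1\}$, $\{M_1,M_2\}$ and $\{X,M_2\}$. Any one cut removes $X$ from $\N$.
\end{enumerate}
So the effect of $X$ on $Y$ is identifiable exactly when $\cL$ covers $\{X\}$ and one of these three pairs. The minimal assumptions are $P(x)>0$ together with any one of $P(m_1\mid x)>0$, $P(m_2\mid m_1)>0$ and $P(m_2\mid x)>0$.

\paragraph{Example 2:} Take the napkin graph $W\to Z\to X\to Y$ with $W\leftrightarrow X$ and $W\leftrightarrow Y$. Here $\D=\{Y\}$.
\begin{enumerate}
\item The only block of $\V$ is $\{Z\}$, with boundary $\{W,Z\}$. Cutting $Z$ leaves $\N=\{X,Y\}$.
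\item The only block is now $\{X\}$, with boundary $\{X\}$.
\end{enumerate}
The minimal assumptions are $P(z\mid w)>0$ and $P(x)>0$. In this graph the condition of~\cite{BGKRV21} asks for joint positivity of all four variables.

\paragraph{Example 3:} Let $\cL$ express the condition of~\cite{BGKRV21}. It consists of the pairs $(z,\Pa^+(\CC)_{<z})$, where $\CC$ is a c-component of $\V$ that meets $\X$ and $z\in\Pa^+(\CC)$. It covers every non-empty subset of each such $\Pa^+(\CC)$.

Suppose $\N$ is an $\cL$-hedge, and let $\F$ be a c-component of $\N$ that meets $\X$. Then $\F$ is not a block, since its boundary would be covered, so $\F\supseteq\D$. If $\N\ne\F$, then $\N\setminus\F$ is a block whose boundary lies in $\Pa^+(\F)$ and is again covered. So $\N=\F$ is an ordinary hedge. This list therefore identifies every effect of $\X$ that strict positivity identifies, for every $\Y$. Theorem~\ref{thm:stable}(c) applies with $r\le|\X|k(d+1)$.

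\section{Impossibility and Hardness}\label{sec:hard}

\subsection{Hedges Prevent Identification and Learning}

\begin{theorem}\label{thm:hedge}
Suppose there is an $\cL$-hedge. Then there are an alphabet $\Sigma$ and an $\alpha>0$ with the following property. For every $\theta\in[0,1/2]$ and every $\bx$, there are two causal Bayes nets $\cP^1,\cP^2$ on $G$, both $\alpha$-positive for $\cL$, such that
\[
\tv(P^1,P^2)\le2n\theta\qquad\text{and}\qquad\tv(P^1_{\bx}(\Y),P^2_{\bx}(\Y))\ge1/8 .
\]
If $\theta>0$, then $P^1$ and $P^2$ are strictly positive.
\end{theorem}

Distinguishing the two models takes $\Omega(1/(n\theta))$ samples, and $\theta$ is arbitrary. This gives the last part of Theorem~\ref{thm:inf2}.

\begin{proof}
It suffices to prove the statement for one $\bx$, since the values of each variable can be renamed. Let $\D\subseteq\N$ be the hedge. Let $\F_0,\F_1,\dots,\F_m$ be the c-components of $\N$, with $\D\subseteq\F_0$. All sums of bits are modulo~$2$.

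\paragraph{Alphabet.} Each variable $j$ holds a {\em root bit} $\rho_j$, a {\em relay bit} $\tau_j$, and a bit $b_{j,\{i,i'\}}$ for each pair of distinct vertices $i,i'$. We call all of these except $\tau_j$ the {\em main bits} of $j$. For $i\in\N$, define the linear form
\[
\lambda_i=\ind[i\in\D]\,\rho_i+\sum_{i'\in\N\setminus\{i\}}\ \ \sum_{j\in\Pa^+(i)\cap\Pa^+(i')}b_{j,\{i,i'\}} .
\]
Write $\lambda_{\Sb}=\sum_{i\in\Sb}\lambda_i$ and $\rho_{\D}=\sum_{i\in\D}\rho_i$. We use three properties.
\begin{enumerate}
\item[(P1)] The form $\lambda_i$ involves only bits of $i$ and its parents, and at least one bit of $i$. Indeed, if $i\notin\D$, then $i$ has a child $c\in\N$, and $b_{i,\{i,c\}}$ appears.
\item[(P2)] $\lambda_{\N}=\rho_{\D}$, because each bit $b_{j,\{i,i'\}}$ that appears does so exactly twice.
\item[(P3)] For a block $\R$, the variables that hold a bit of $\lambda_{\R}$ are exactly those in $\partial\R$. Indeed, the bits that do not cancel are those with $i\in\R$ and $i'\in\N\setminus\R$.
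\end{enumerate}

\paragraph{Hidden variables.} Let $w_p(1)=p$ and $w_p(0)=1-p$. Suppose $\F$ is connected by bidirected edges. Put a uniform hidden bit on each edge of a spanning tree of $\F$, and let $\xi_i$ be the sum of the hidden bits at $i$. At one vertex, add a private $\ber(p)$ bit to $\xi_i$. Without this noise the vector $(\xi_i)_{i\in\F}$ is uniform among those of even weight. With it, its probability is proportional to $w_p(\sum_i\xi_i)$. We call this a {\em $p$-source} on $\F$.

\paragraph{The two models.} In both models, each of $\F_1,\dots,\F_m$ has a $\theta$-source, and each of their vertices chooses its main bits uniformly subject to $\lambda_i=\xi_i$. This is a valid table by (P1). Vertices outside $\N$ choose their main bits uniformly. The models differ on $\F_0$.
\begin{itemize}
\item In $\cP^1$, the set $\F_0$ has a $\frac14$-source. Each $i\in\F_0$ chooses its main bits uniformly subject to $\lambda_i=\xi_i$.
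\item In $\cP^2$, the set $\D$ has a $\frac14$-source. Each $i\in\D$ chooses its main bits uniformly subject to $\rho_i=\xi_i$. The vertices of $\F_0\setminus\D$ choose theirs uniformly.
\end{itemize}
The relay bits carry $\rho_{\D}$ to $\Y$, in the same way in both models. For each $j\in\Y^*\setminus\Y$ choose a child $c(j)\in\Y^*$. For $i\in\Y^*$ set
\begin{equation}\label{eq:relay}
\tau_i=\ind[i\in\D]\,\rho_i+\sum_{j:\,c(j)=i}\tau_j+e_i,
\end{equation}
where $e_i$ is a private $\ber(1/(4n))$ bit. All other relay bits are uniform.

\paragraph{The observations are close.} Let $\Gamma(\bv)>0$ be the probability of the relay bits given the main bits, and let $H(\bv)=\prod_{l=1}^m w_\theta(\lambda_{\F_l})$. Then
\begin{equation}\label{eq:dens}
P^1\propto H\cdot\Gamma\cdot w_{1/4}(\lambda_{\F_0}),\qquad\qquad
P^2\propto H\cdot\Gamma\cdot w_{1/4}(\rho_{\D}).
\end{equation}
Both are strictly positive if $\theta>0$. If $\theta=0$, then $\lambda_{\F_1},\dots,\lambda_{\F_m}$ vanish wherever $H\ne0$. By (P2), $\lambda_{\F_0}=\rho_{\D}$ there, so $P^1=P^2$. Raising the noise from $0$ to $\theta$ moves each distribution by at most $m\theta$. Hence $\tv(P^1,P^2)\le2n\theta$.

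\paragraph{Both models satisfy $\cL$.} Since $w_\theta(b)=\frac12(1+(1-2\theta)(-1)^b)$, the function $H$ is a linear combination of a constant and the characters $(-1)^{\lambda_{\R}}$, where $\R$ ranges over blocks. Fix $(z,\B)\in\cL$ and sum $H$ over the variables outside $\B\cup\{z\}$. By (P3), only characters with $\partial\R\subseteq\B\cup\{z\}$ survive. None of these involves $z$, since no boundary is covered. So under the distribution proportional to $H$, the variable $V_z$ is uniform and independent of $\B$.

In each line of~\eqref{eq:dens}, the product of the other two factors varies by a ratio of at most $3(4n)^n$. Both models are therefore $\alpha$-positive with $\alpha=1/(3\sigma(4n)^n)$, which does not depend on $\theta$.

\paragraph{The interventions differ.} Since $\D\cap\X=\emptyset$, in $\cP^2$ we have $\rho_{\D}\sim\ber(1/4)$ under every intervention on $\X$. In $\cP^1$, under any such intervention, (P2) gives
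\[
\rho_{\D}=\sum_{i\in\N\setminus\X}\xi_i+\sum_{i\in\N\cap\X}\lambda_i .
\]
Let $t=\max(\N\cap\X)$. Take any $\bx$, and obtain $\bx'$ from it by flipping one bit of $V_t$ that appears in $\lambda_t$. Couple the two interventions so that all the $\xi_i$ and all variables before $t$ agree. Then $\lambda_t$ flips, and every other term in the display is unchanged. So $\rho_{\D}$ flips. After exchanging $\bx$ and $\bx'$ if necessary, $P^1_{\bx}(\rho_{\D}=1)\ge1/2$.

Finally, $\Y^*$ avoids $\X$, so the equations~\eqref{eq:relay} hold under the intervention. Their sum is
\[
\sum_{i\in\Y}\tau_i=\rho_{\D}+\sum_{i\in\Y^*}e_i ,
\]
and the $e_i$ are independent of the main bits. The probability that the left side equals $1$ thus differs between the models by at least $\frac14(1-\frac1{2n})^n\ge\frac18$.
\end{proof}

\subsection{Limits of Efficient Inference}

We now prove the three parts of Theorem~\ref{thm:inf3}. All variables are binary, and the quantity to be found is $P_{X=1}(Y=1)$. An estimator is required to succeed with probability $2/3$ on every $\alpha$-positive model.

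\begin{theorem}\label{thm:r}
For every odd $r\ge3$ there are a graph with in-degree $2$ and one bidirected edge, and a sequential list, on which Algorithm~\ref{algo:id} succeeds with at most $r$ cuts for each $\D$, such that the following holds. For every $\alpha\le1/16$, estimating $P_{X=1}(Y=1)$ to within $1/6$ requires $\Omega((4\alpha)^{-r/2})$ samples.
\end{theorem}
\begin{proof}
Let $X$ have children $M_1,\dots,M_r$. They feed a majority circuit of fan-in $2$ whose gates are observable variables. The output gate is the only observable parent of $Y$, and $X\leftrightarrow Y$. The list contains the sequential conditions for $X,M_1,\dots,M_r$. For $\D=\{Y\}$ the algorithm can cut $M_1,\dots,M_r$. For every other $\D$ it can cut $X$.

Let the hidden bit $U$ be uniform, let $X=U$, and let each $M_i$ differ from $X$ independently with probability $\alpha$. The majority differs from $X$ with probability $p\le2^r\alpha^{r/2}\le1/8$. In one model $Y=U$, and in the other $Y$ is the majority. Both are $\alpha$-positive, and their observational distributions are within distance $p$. The values of $P_{X=1}(Y=1)$ are $1/2$ and $1-p\ge7/8$. An estimator distinguishes the two models, which takes $\Omega(1/p)$ samples.
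\end{proof}

For the next result we need a standard hard problem.

\begin{definition}[Learning parity with noise~\cite{BFKL93}]
In the problem \textsc{LPN}, we receive independent pairs $(\bw,b)$ with $\bw$ uniform in $\{0,1\}^m$. Either $b=\langle\mathbf{s},\bw\rangle+\ber(1/10)$ modulo $2$ for one uniformly chosen secret $\mathbf{s}$, or $b$ is uniform and independent of $\bw$. The goal is to distinguish the two cases with constant advantage.
\end{definition}

\begin{theorem}\label{thm:lpn}
There is a family of graphs and one-condition sequential lists to which Theorem~\ref{thm:learn}(a) applies with $r=1$, $d=4$, $\sigma=2$ and $\alpha=1/4$, and for which the following holds. If $P_{X=1}(Y=1)$ can be estimated to within $1/20$ in polynomial time, then \textsc{LPN} can be solved in polynomial time.
\end{theorem}
\begin{proof}
The variables, in order, are $W_1,\dots,W_m$, then $A_1,\dots,A_{m+1}=X$, then $B_1,\dots,B_{m+1}=Y$. For $i\le m$ there are edges $W_i\to A_i\to A_{i+1}$ and $A_i\leftrightarrow A_{i+1}$, and the same edges with $B$ in place of $A$. There is also an edge $X\to Y$. The only condition is the sequential one for $X$. The c-components of $\Y^*$ are the sets $\{W_i\}$, which need no cut, and $\{B_1,\dots,B_{m+1}\}$. For the latter, the block $\{A_1,\dots,A_{m+1}\}$ allows $X$ to be cut.

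For a secret $\mathbf{s}$ define the model $\cP^{\mathbf{s}}$ as follows. The $W_i$ and the hidden bits are uniform. Writing $U_i$ for the hidden bit on $A_i\leftrightarrow A_{i+1}$, with $A_0=U_0=0$, set
\[
A_i=A_{i-1}+U_{i-1}+s_iW_i+U_i\quad(i\le m),\qquad X=A_m+U_m+e .
\]
Define the $B_i$ and $Y$ in the same way, with their own hidden bits and noise $e'$. Here $e,e'$ are independent $\ber(1/4)$ bits. Then $X=\langle\mathbf{s},\W\rangle+e$ and $Y=\langle\mathbf{s},\W\rangle+e'$. The variables $A_i,B_i$ for $i\le m$ are uniform and independent of $(\W,X,Y)$. For every $\mathbf{s}$ we have $P^{\mathbf{s}}_{X=1}(Y=1)\le1/2$.

In a second model $\cP^{\star}$, all variables before $Y$ are uniform, and $Y=X+\ber(3/8)$. Here $P^{\star}_{X=1}(Y=1)=5/8$. All these models are $\frac14$-positive.

Given an \textsc{LPN} pair $(\bw,b)$, put $\W=\bw$ and choose $A_i,B_i$ uniformly for $i\le m$. With probability $5/8$ put $X=Y=b$. Otherwise choose $X$ uniformly and put $Y=X+1$. If $b$ is uniform, this is a sample from $P^{\star}$. If $b$ is a noisy parity, it is a sample from $P^{\mathbf{s}}$, because
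\[
\Pr[e=e']=\tfrac58,\qquad \Pr[e=1\mid e=e']=\tfrac1{10},\qquad \Pr[e=1\mid e\ne e']=\tfrac12 .
\]
Comparing the estimate with $9/16$ distinguishes the two cases.
\end{proof}

Our conditions treat all values of a variable alike. Without this, no efficient criterion like Theorem~\ref{thm:main} exists unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:np}
The following problem is NP-hard, even without hidden variables. Given a graph and a list of partial assignments, decide whether $P$ determines $P_{X=1}(Y=1)$ among the binary models that give each listed assignment positive probability.
\end{theorem}
\begin{proof}
Let $f$ and $g$ be non-empty 3-CNF formulas on the same inputs, where $f$ has only positive literals and $g$ only negative ones. Deciding whether $f\wedge g$ is satisfiable is NP-hard~\cite{Gold78}. Create a vertex for each input and each clause, and chains of AND gates ending in vertices $F$ for $f$ and $X$ for $g$. Let $Y$ have parents $F$ and $X$. List the following partial assignments:
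\begin{itemize}
\item both values of each input;
\item for each clause, each satisfying assignment to its inputs together with the value $1$ at the clause;
\item for each AND gate, the all-ones assignment to it and its parents;
\item $(F,X)=(0,1)$.
\end{itemize}
In every model, $P_{X=1}(Y=1)=\sum_aP(F=a)\,\pi_Y(1\mid F=a,X=1)$.

Suppose $f\wedge g$ is satisfiable. The list forces every table entry along the evaluation of a satisfying assignment to be positive. So $P(F=1,X=1)>0$, both rows of $\pi_Y$ in the sum are observed, and the effect is determined.

Suppose it is not. Let the inputs be uniform and the gates be exact. All listed assignments occur: the all-ones and all-zeros inputs account for the last two kinds. Also $P(F=1)>0$ while $P(F=1,X=1)=0$. Changing $\pi_Y(\cdot\mid1,1)$ therefore changes the effect without changing $P$.
\end{proof}

\end{document}
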